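\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}

\title{Boshernitzan--Lagrange spectra without renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e_n$ be the least frequency of a word of length $n$ in a symbolic system. Ferenczi showed that the upper limit of $\frac1{ne_n}$ produces the Lagrange spectrum for rotations, and that its lower limit takes exactly the values in $[2,+\infty]$ for three-interval exchanges. We prove both results by measuring distances between points of a circle. The second comes from a closed formula: if the exchange is induced on an arc of length $\lambda$ by a rotation whose partial quotients tend to infinity, then $\limsup ne_n=\limsup\|q_k\lambda\|$, where the $q_k$ are the denominators of the convergents.
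\end{abstract}

The {\em Lagrange constant} $L(\alpha)$ measures how well an irrational number $\alpha$ is approximated by rationals, and its finite values form the {\em Lagrange spectrum}. In \cite{f1,f2}, S.~Ferenczi recovers it from the frequencies of words in the coding of the rotation of angle $\alpha$. This leads him to attach two sets, the {\em upper} and {\em lower BL spectra}, to any family of uniquely ergodic symbolic systems. He identifies two of these sets completely. The upper spectrum of rotations is the Lagrange spectrum together with $+\infty$ (Theorems 2.1 and 2.2 of \cite{f1}, which motivate that paper). The lower spectrum of three-interval exchanges is $[2,+\infty]$ (Theorem 3.3 of \cite{f1}, Theorem 4.14 of \cite{f2}). We take these as the main results and prove them in full; his partial descriptions of the four other spectra are not our subject.

For rotations, a classical property of convergents is all that is needed. The real simplification concerns three-interval exchanges. There, the only proof known to us is Ferenczi's. As described in \cite{f1}, it runs the self-dual induction of \cite{fz}, puts it in multiplicative form to obtain formulas for the invariants, and studies these formulas through an extension of a semi-regular continued fraction algorithm. We use none of these steps. We keep the inducing rotation fixed and move only the length $\lambda$ of the arc on which it is induced. The invariant is then read on the sequence $q_k\lambda$ modulo $1$, whose limit can be prescribed by nested intervals. The only results we quote are the basic identities of continued fractions and the equidistribution of irrational rotations.

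The proof also shows that each value in $[2,+\infty]$ is taken on a dense set of parameters, and it extends in a few lines to any larger number of intervals; see Section 4.

\section{Preliminaries}

We write $\|x\|$ for the distance from $x$ to $\Z$. The following notions are those of \cite{f1}.

\begin{definition}
An {\em interval exchange} is a bijection $T$ of an interval $X=[0,\ell[$ which is a translation on each piece of a partition into half-open intervals $X_1,\dots,X_r$. We call $D$ the set of the $r-1$ points which separate these intervals. The {\em i.d.o.c.\ condition} asks that the negative orbits of the points of $D$ be infinite and pairwise disjoint.

The {\em trajectory} of $x$ lists the indices of the intervals containing $x,Tx,T^2x,\dots$ The finite factors of trajectories form the {\em language} of $T$. The {\em coding} of $T$ is the shift on the sequences whose factors all lie in this language.
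\end{definition}

\begin{definition}
For a minimal and uniquely ergodic coding, let $e_n$ be the least measure of the cylinder of a word of length $n$ of the language, and let
$$\B=\limsup_{n\to+\infty}\frac1{ne_n},\qquad \B'=\liminf_{n\to+\infty}\frac1{ne_n}.$$
The values of $\B$ on a family of systems form its {\em upper BL spectrum}, and those of $\B'$ its {\em lower BL spectrum}.
\end{definition}

The quantity $ne_n$ is due to M.~Boshernitzan \cite{bos}. For interval exchanges it has a well-known geometric meaning. Let $I_w$ be the set of points whose trajectory begins with the word $w$.

\begin{lemma}\label{cut}
The nonempty sets $I_w$, for $w$ of length $n$, are the half-open intervals into which $X$ is cut by $D\cup T^{-1}D\cup\dots\cup T^{-(n-1)}D$, and $T^n$ is a translation on each of them.
\end{lemma}

\begin{proof}
This is clear for $n=1$. If $T^n$ is a translation on the interval $I_w$, then $I_w$ splits into the sets $I_{wi}$ exactly at the points of $T^{-n}D$ it contains, and $T^{n+1}$ is a translation on each piece.
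\end{proof}

Our examples are all first return maps of an irrational rotation to an arc $X$, possibly the whole circle. By the equidistribution theorem, an orbit of such a rotation visits any arc with a frequency equal to its length, uniformly in the starting point. So every word $w$ of the language has uniform frequency $|I_w|/|X|>0$, and the coding is minimal and uniquely ergodic. In particular, $|X|e_n$ {\em is the length of the shortest interval in Lemma \ref{cut}}.

\medskip

Let $\theta=[0,b_1,b_2,\dots]$ be irrational, with convergents $p_k/q_k$, and put $\eta_k=|q_k\theta-p_k|$. We recall from \cite{kh} that the signs of $q_k\theta-p_k$ alternate, that $p_kq_{k-1}-p_{k-1}q_k=\pm1$, and that
$$v_k:=\frac{q_{k-1}}{q_k}=[0,b_k,\dots,b_1],\qquad t_k:=\frac{\eta_k}{\eta_{k-1}}=[0,b_{k+1},b_{k+2},\dots].$$
The first two facts give $q_k\eta_{k-1}+q_{k-1}\eta_k=1$, that is
\begin{equation}\label{det}
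\frac1{q_k\eta_{k-1}}=1+t_kv_k,\qquad\text{whence}\qquad \frac12<q_k\eta_{k-1}<1.
\end{equation}
From now on $k\geq2$. The next lemma is Lagrange's best approximation property, with its usual proof.

\begin{lemma}\label{best}
If $q_{k-1}\leq n<q_k$, then $\min_{1\leq j\leq n}\|j\theta\|=\eta_{k-1}$.
\end{lemma}

\begin{proof}
For $0<j<q_k$ and $m\in\Z$, write $(j,m)=x(q_{k-1},p_{k-1})+y(q_k,p_k)$ with integers $x,y$. The bounds on $j$ force $x\neq0$ and $xy\leq0$. As the signs alternate, $|j\theta-m|=|x|\eta_{k-1}+|y|\eta_k\geq\eta_{k-1}$, with equality for $(j,m)=(q_{k-1},p_{k-1})$.
\end{proof}

\section{Rotations and the Lagrange spectrum}

The frequencies of all Sturmian factors were found by V.~Berth\'e \cite{ber}, and Ferenczi derives them again by a variant of the Euclid algorithm. He credits the value of $\B$ to P.~Hubert and T.~Monteil, and identifies $1/\B'$ with the covering number computed in \cite{che}. Only the least frequency matters here. The expression we use for it is a classical part of the three-distance theorem, and we claim no new idea in this section.

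The rotation of irrational angle $\alpha\in\,]0,1[$ is coded as the exchange of $[0,1-\alpha[$ and $[1-\alpha,1[$. We use the notation above with $\theta=\alpha$, so that $L(\alpha)=\limsup 1/(q_k\eta_k)$.

\begin{theorem}\label{rot}
The rotation of angle $\alpha$ satisfies
$$\B=L(\alpha)=\limsup_{k\to+\infty}\Big(\frac1{v_k}+t_k\Big)=\limsup_{k\to+\infty}\,(b_k+v_{k-1}+t_k),\qquad \B'=\liminf_{k\to+\infty}\,(1+t_kv_k).$$
Hence the upper BL spectrum of rotations consists of the Lagrange spectrum and $+\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{cut}, $e_n$ is the least distance between two of the points $0,-\alpha,\dots,-n\alpha$ of the circle, so $e_n=\min_{1\leq j\leq n}\|j\alpha\|$. By Lemma \ref{best} and (\ref{det}), when $n$ runs from $q_{k-1}$ to $q_k-1$, the number $\frac1{ne_n}$ decreases from
$$\frac1{q_{k-1}\eta_{k-1}}=\frac1{v_k}+t_k=b_k+v_{k-1}+t_k\qquad\text{to}\qquad\frac1{(q_k-1)\eta_{k-1}}=\frac{q_k}{q_k-1}(1+t_kv_k).$$
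The formulas follow, and $\B=+\infty$ when the $b_k$ are unbounded.
\end{proof}

\section{Three-interval exchanges}

It has been known at least since \cite{ks} that a three-interval exchange is induced by a rotation. For the codings of a rotation by two arbitrary arcs, D.~Damanik and D.~Lenz \cite{dl} study $ne_n$ through the distances between two orbits; for each angle with unbounded partial quotients, they find such a coding with $ne_n\to0$. Theirs is the closest approach to ours that we know. The step we have not met in the literature is the exact formula of Proposition \ref{form}.

\subsection{The transformations}

\begin{definition}
For $\alpha,\beta>0$ with $\alpha+\beta<1$, the {\em three-interval exchange} with parameters $(\alpha,\beta)$ translates the intervals $[0,\alpha[$, $[\alpha,\alpha+\beta[$, $[\alpha+\beta,1[$ by $1-\alpha$, $1-2\alpha-\beta$, $-\alpha-\beta$ respectively. Our family consists of those which satisfy the i.d.o.c.\ condition.
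\end{definition}

\begin{theorem}\label{main}
Three-interval exchanges have lower BL spectrum $[2,+\infty]$. Moreover, each of these values is taken on a dense set of parameters $(\alpha,\beta)$.
\end{theorem}

Put $\lambda=\frac1{1+\beta}$ and $\theta=\frac{1-\alpha}{1+\beta}$. This is a homeomorphism from the triangle of parameters onto the open set
\begin{equation}\label{dom}
\max(\theta,1-\theta)<\lambda<1 .
\end{equation}
After all lengths are multiplied by $\lambda$, the exchange $T$ acts on $X=[0,\lambda[$. It translates
$$X_1=[0,\lambda-\theta[,\qquad X_2=[\lambda-\theta,1-\theta[,\qquad X_3=[1-\theta,\lambda[$$
by $\theta$, $2\theta-1$, $\theta-1$ respectively. The rotation $Rx=x+\theta$ of $\R/\Z$ sends $X_1$ and $X_3$ into $X$, and $X_2$ onto the complement $[\lambda,1[$. Thus $T$ is the first return map of $R$ to $X$.

The negative $T$-orbits of the two points of $D$ are therefore obtained from the sequences $(-j\theta)_{j\geq1}$ and $(\lambda-j\theta)_{j\geq1}$ modulo $1$ by keeping the terms which lie in $X$. So the i.d.o.c.\ condition means exactly that $\theta$ is irrational and $\lambda\notin\Z+\theta\Z$.

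\subsection{Two orbits on the circle}

For $N\geq1$ we define
$$\delta_N=\delta_N(\lambda)=\min\Big(\min_{1\leq j\leq N}\|j\theta\|,\ \min_{|j|\leq N}\|\lambda-j\theta\|\Big).$$
Under the i.d.o.c.\ condition, this is the length of the shortest arc cut out of the circle by the set $P_N=\{-j\theta,\ \lambda-j\theta\ ;\ 0\leq j\leq N\}$.

\begin{lemma}\label{time}
Under the i.d.o.c.\ condition, $\limsup ne_n=\limsup N\delta_N$.
\end{lemma}

\begin{proof}
Let $a_1<a_2<\dots$ be the integers $j\geq1$ with $-j\theta\in X$, and $a'_1<a'_2<\dots$ those with $\lambda-j\theta\in X$. Put $m_n=\min(a_n,a'_n)-1$ and $M_n=\max(a_n,a'_n)$. Both sequences increase, and by equidistribution both are asymptotic to $n/\lambda$.

Let $n\geq2$. By Lemma \ref{cut}, $\lambda e_n$ is the least gap in $[0,\lambda]$ between points of the set
$$E_n=\{0,\lambda\}\cup\{-a_i\theta,\ \lambda-a'_i\theta\ ;\ 1\leq i\leq n\},$$
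and we have $P_{m_n+1}\cap[0,\lambda]\subset E_n\subset P_{M_n}$. The second inclusion gives $\lambda e_n\geq\delta_{M_n}$. Now take a shortest arc $J$ cut out by $P_{m_n}$. As $0$ and $\lambda$ belong to $P_{m_n}$, either $J\subset X$, or $J\subset[\lambda,1[$ and then $R^{-1}J\subset X$. In both cases we get an arc of $X$ of length $\delta_{m_n}$ with its ends in $P_{m_n+1}$, hence in $E_n$. So
$$\frac n\lambda\,\delta_{M_n}\leq ne_n\leq\frac n\lambda\,\delta_{m_n}.$$

Let $N_n$ stand for $m_n$ or $M_n$. Then $\frac n\lambda\delta_{N_n}\sim N_n\delta_{N_n}$, and for $N_n\leq N<N_{n+1}$ we have $N\delta_N\leq N_{n+1}\delta_{N_n}\sim N_n\delta_{N_n}$. Hence both outer terms have upper limit $\limsup N\delta_N$.
\end{proof}

The following argument is a transference between homogeneous and inhomogeneous approximation, of the kind introduced by Khintchine; see \cite[Chapter V]{cas}. The point is that no constant is lost when the partial quotients are large.

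\begin{proposition}\label{form}
If the partial quotients of $\theta$ tend to infinity, then for every real $\lambda$
$$\limsup_{N\to+\infty}N\delta_N=\limsup_{k\to+\infty}\|q_k\lambda\|.$$
\end{proposition}

\begin{proof}
Put $c_k=\|q_k\lambda\|$. The hypothesis implies $v_k\to0$ and $t_k\to0$, so it is enough to prove
\begin{align}
q_k\,\delta_{q_k-1}&\geq c_k-t_k,\label{low}\\
N\delta_N&\leq\max(c_{k-1}+v_k,\ c_k+t_k)\qquad\text{for } q_{k-1}\leq N<q_k.\label{up}
\end{align}

For $1\leq j<q_k$, Lemma \ref{best} and (\ref{det}) give $q_k\|j\theta\|>\frac12\geq c_k$. For $|j|<q_k$, we have
$$q_k\|\lambda-j\theta\|\geq\|q_k\lambda-jq_k\theta\|\geq c_k-q_k\eta_k\geq c_k-t_k.$$
This proves (\ref{low}).

For (\ref{up}), choose $u\equiv q_k\lambda$ and $u'\equiv q_{k-1}\lambda$ modulo $1$, with $|u|=c_k$ and $|u'|=c_{k-1}$. Then $h=q_ku'-q_{k-1}u$ is an integer, and $p_ku'-p_{k-1}u\equiv\pm\lambda$ modulo $1$. Since
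$$h\theta-(p_ku'-p_{k-1}u)=(q_k\theta-p_k)u'-(q_{k-1}\theta-p_{k-1})u,$$
one of the integers $j=\pm h$ satisfies
$$|j|\leq q_k(c_{k-1}+v_k),\qquad\|\lambda-j\theta\|\leq\eta_{k-1}(c_k+t_k).$$
Recall that $q_k\eta_{k-1}<1$. If $N<|j|$, we use $\delta_N\leq\eta_{k-1}$ to get $N\delta_N\leq|j|\eta_{k-1}\leq c_{k-1}+v_k$. If $N\geq|j|$, then $N\delta_N\leq q_k\|\lambda-j\theta\|\leq c_k+t_k$.
\end{proof}

\subsection{The lower spectrum}

It remains to choose $\lambda$, by the standard construction for a lacunary sequence.

\begin{lemma}\label{nest}
Suppose $q_{k+1}/q_k\to+\infty$, and let $c\in\R$. Every nonempty open interval $U$ contains uncountably many $\lambda$ such that $q_k\lambda\to c$ modulo $1$.
\end{lemma}

\begin{proof}
Say that a closed interval has order $k$ if its left end is in $(c+\Z)/q_k$ and its length is $3/q_{k+1}$. On such an interval, $\|q_k\lambda-c\|\leq3q_k/q_{k+1}$. For all large $k$, $U$ contains an interval of order $k$, and each interval of order $k$ contains two disjoint intervals of order $k+1$: indeed the latter are shorter than $1/q_{k+1}$, which is the spacing of their left ends. The uncountably many nested sequences obtained in this way give distinct points $\lambda$ with the required property.
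\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under the i.d.o.c.\ condition, $E_n$ cuts $X$ into $2n+1$ intervals. So $e_n\leq\frac1{2n+1}$ and $\B'\geq2$.

Conversely, let $0\leq c\leq\frac12$. Take any $\theta$ whose partial quotients tend to infinity, for instance $[0,1,2,3,\dots]$. Lemma \ref{nest} gives a number $\lambda$ satisfying (\ref{dom}), outside the countable set $\Z+\theta\Z$, with $\|q_k\lambda\|\to c$. The corresponding exchange satisfies the i.d.o.c.\ condition, and $\limsup ne_n=c$ by Lemma \ref{time} and Proposition \ref{form}. Thus $\B'=1/c$, where $1/0=+\infty$.

Such $\theta$ are dense in $]0,1[$, and $\lambda$ can be taken in any open interval allowed by (\ref{dom}). This gives the density statement.
\end{proof}

By density, the theorem still holds under the normalization $\alpha<\frac12$, $2\alpha+\beta>1$ used in \cite{f1}. The case $c=0$, which needed no separate treatment, gives uniquely ergodic three-interval exchanges with $ne_n\to0$. These are the examples showing that Boshernitzan's sufficient condition for unique ergodicity is not necessary in this family.

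\section{Exchanges of more intervals}

Boshernitzan and V.~Delecroix \cite[Section 1.3]{bd} consider the values of $\B'$ on all exchanges of a given number of intervals, under the name of {\em Dirichlet spectrum}, and mention the case of four intervals as unknown. The estimates above determine this set.

\begin{theorem}
For every $d\geq2$, the lower BL spectrum of the uniquely ergodic i.d.o.c.\ exchanges of $d+1$ intervals, with all permutations allowed, is $[d,+\infty]$.
\end{theorem}

\begin{proof}
Lemma \ref{cut} gives at least $dn$ words of length $n$, so $\B'\geq d$. Let $0\leq c\leq\frac1d$, and let the partial quotients of $\theta$ tend to infinity. By Lemma \ref{nest}, choose $\lambda\notin\mathbb Q+\theta\mathbb Q$ with $q_k\lambda\to c$ modulo $1$. We regard the rotation of angle $\theta$ as an exchange of $d+1$ subintervals of $[0,1[$, with $D=\{m\lambda-\theta\bmod1\ ;\ 0\leq m<d\}$. It satisfies the i.d.o.c.\ condition.

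By Lemma \ref{cut}, $e_n$ is the least distance on the circle between two of the points $0$ and $m\lambda-j\theta$, for $0\leq m<d$ and $1\leq j\leq n$. Hence, for $n\geq2$,
$$\min_{1\leq m<d}\delta_n(m\lambda)\leq e_n\leq\delta_{n-1}(\lambda).$$
The right inequality and Proposition \ref{form} give $\limsup ne_n\leq c$. For $1\leq m<d$ we have $\|q_km\lambda\|\to\|mc\|\geq c$. So the left inequality at $n=q_k-1$, with (\ref{low}) applied to each $m\lambda$, gives $\limsup ne_n\geq c$. Thus $\B'=1/c$.
\end{proof}

These examples are rotations with marked points. They do not give the spectrum attached to a fixed permutation of higher genus, such as the one which reverses the order of four intervals.

\end{document}
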